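\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\G}{\mathsf G}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[A short proof of Spindeler's soul theorem]{A short proof of Spindeler's soul theorem for quotient spaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a compact Lie group $\G$ acts isometrically on a compact manifold $M$ of nonnegative sectional curvature. Spindeler proved that removing from $M$ the preimage of any boundary stratum of $M/\G$ leaves, up to equivariant diffeomorphism, the normal bundle of a closed invariant submanifold. We give a short proof that takes place in $M$ and needs no Alexandrov geometry. Its tools are the basic theory of compact group actions, Toponogov's hinge comparison, and the fact that a disc does not retract onto its boundary.
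\end{abstract}

\maketitle

\section{Introduction}

One of the most effective ways to exploit symmetry under a lower curvature bound is to study the distance to the boundary of the orbit space. In nonnegative curvature this function is concave, and one expects an equivariant counterpart of the soul theorem of Cheeger and Gromoll \cite{CG}. Such a counterpart was established by Spindeler \cite[Theorem 1.1]{Sp}. The purpose of this note is to give a simpler proof of it.

\begin{thm}[Spindeler]\label{main}
Let a compact Lie group $\G$ act isometrically on a compact connected Riemannian manifold $M$ of nonnegative sectional curvature, with orbit map $\pi : M \to M/\G$. Suppose that $M/\G$ has nonempty boundary, and let $B$ be any boundary stratum. Then $M \setminus \pi^{-1}(B)$ is equivariantly diffeomorphic to the normal bundle $\nu N$ of a closed smooth $\G$-invariant submanifold $N \subset M$.
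\end{thm}

A boundary stratum is a nonempty union of faces of $M/\G$; see Section \ref{strata}. Neither $\G$ nor $B$ has to be connected, and $\pi^{-1}(B)$ need not be a manifold.

In positive curvature $N$ is a single orbit. That case goes back to Grove and Searle \cite{GS94,GS97} and, for general $B$, to Wilking \cite{Wil}. In nonnegative curvature, fixed point homogeneous actions were treated in dimensions at most five in \cite{Ga,GaSp}, and in all dimensions in Spindeler's thesis \cite{SpT}. The resulting decomposition of $M$ into two disc bundles (Corollary \ref{ddb} below) enters the classification theorems of Wiemeler \cite{Wie} and of Escher and Searle \cite{ES}. We know of no earlier proof of Theorem \ref{main} other than the one in \cite{Sp}.

We keep Spindeler's construction of $N$. Take the set $C \subset M$ at maximal distance from $\pi^{-1}(B)$. If $C$ is not a closed submanifold, pass to the points of $C$ farthest from its nonsmooth locus $E$, and repeat. The difficulty is that $C$ is convex only in directions normal to the orbits, so the structure theory of convex sets in \cite{CG} does not apply. In \cite[Propositions 2.26, 2.33 and 2.38]{Sp} this is overcome in $M/\G$, by means of Gromov--Hausdorff limits of level sets, conjugate points in tangent cones, reductions to fixed point sets and several inductions on dimension. The outcome is that $\pi(E)$ is a boundary stratum of the Alexandrov space $\pi(C)$, so that a version of Perelman's concavity theorem can be quoted.

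Two direct arguments replace all of this. Proposition \ref{ball} shows that near each of its points $C$ fills an open piece of the submanifold spanned by its directions there. Otherwise a flow decreasing the distance function would retract a small transverse disc onto its boundary. Lemma \ref{hinge} derives concavity by adding two hinge inequalities. It applies both to $\pi^{-1}(B)$ and to $E$, so no concavity theorem has to be quoted. Section \ref{prelim} contains these arguments, and Section \ref{proof} completes the proof.

Several ideas are borrowed. The retraction argument is an instance of Wa\.zewski's principle \cite{Wa}. Spindeler already obtains the regularity of $C$ from the nearby level sets, by prolonging horizontal geodesics that issue from $C$; see Step 2 in the proof of \cite[Proposition 2.33]{Sp}. Lemma \ref{hinge} is modelled on the proof of Perelman's theorem \cite{Per} given in \cite[Section 3.3]{Pet}. The last step is the critical point theory of Grove and Shiohama \cite{GSh}.

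\section{Preliminaries}\label{prelim}

Let $M$ and $\G$ be as in Theorem \ref{main}. Submanifolds are smooth, embedded and without boundary, but possibly disconnected. All distances are measured in $M$. For the slice theorem, the principal orbit theorem and the stratification by orbit types we refer to \cite[Chapter 2]{DK}.

Let $V_p \subseteq T_pM$ be the normal space of the orbit $\G p$. By the slice theorem there is $\epsilon = \epsilon(p) > 0$ such that $[g,v] \mapsto g \exp_p v$ maps $\G \times_{\G_p} V_p^{<\epsilon}$ diffeomorphically onto the $\epsilon$-neighborhood of $\G p$, and $d(\G p, \exp_p v) = |v|$ for $v \in V_p^{<\epsilon}$. We call this neighborhood the \emph{tube} around $\G p$, and the vectors in $V_p^{<\epsilon}$ \emph{short}.

A geodesic is \emph{horizontal} if it is normal to the orbits at one time, and hence at all times. A \emph{segment} is a geodesic $\gamma : [0,1] \to M$ of length $d(\G\gamma(0), \G\gamma(1))$. Segments are horizontal, and every point is joined to every orbit by a segment.

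Curvature is used only through Toponogov's hinge comparison \cite[Theorem 2.2]{CE}. If $t \mapsto \exp_p(tv)$ is minimizing on $[0,1]$, then
\begin{equation}\label{top}
d(\exp_p v, \exp_p w) \le |v - w| \qquad \text{for all } w \in T_pM.
\end{equation}

\subsection{Convex invariant subsets}

\begin{definition}
An invariant set $C \subseteq M$ is \emph{$\G$-convex} if it contains every segment whose endpoints lie in $C$. For $p \in C$ we then put
\begin{gather*}
K_p = \{ v \in V_p \mid \exp_p(tv) \in C \text{ for all small } t \ge 0 \},\\
W_p = \operatorname{span} K_p, \qquad Y_p = \G \exp_p (W_p^{<\epsilon}).
\end{gather*}
\end{definition}

The cone $K_p$ is $\G_p$-invariant. So $Y_p$ is an invariant submanifold of the tube, with $T_pY_p = T_p(\G p) \oplus W_p$.

\begin{lemma}\label{convex}
Let $C$ be $\G$-convex and $p \in C$.
\begin{itemize}
\item[(a)] $C \subseteq \G \exp_p(W_p)$.
\item[(b)] If $v \in V_p$ is short and $\exp_p v \in C$, then $v \in K_p$. Thus the part of $C$ in the tube around $\G p$ lies in $Y_p$.
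\item[(c)] If $C$ is a submanifold near $p$, then $C$ coincides with $Y_p$ near $\G p$. In particular, a horizontal geodesic tangent to $C$ at $p$ stays in $C$ for a short time.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), join $p$ to each orbit in $C$ by a segment. Part (b) holds because short vectors generate segments. In (c), the space $T_pC$ contains $T_p(\G p)$ and $K_p$, hence $T_pY_p$, and the claim follows from (b).
\end{proof}

In general $C$ can have smaller dimension than $Y_p$.

\begin{example}[cf.\ {\cite[Example 2.2]{Sp}}]\label{tripod}
Let $\mathbb Z_3$ rotate the round $2$-sphere about a point $p$. The orbit of a short geodesic arc issuing from $p$ is a $\G$-convex tripod, whereas $Y_p$ is a disc.
\end{example}

\subsection{Distance functions}\label{distance}

Let $Z \subset M$ be nonempty, closed and invariant, with distance function $d_Z$. For $x \notin Z$ let $\Gamma_x(Z)$ be the set of unit initial vectors of shortest geodesics from $x$ to $Z$. Up to parametrization these geodesics are segments, so $\Gamma_x(Z) \subset V_x$. We say that $X \in T_xM$ \emph{points away from $Z$} if
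\[
\langle X, \xi \rangle < 0 \qquad \text{for all } \xi \in \Gamma_x(Z).
\]
By the first variation formula, this means that the one-sided derivative of $d_Z$ in the direction $X$ is positive. The condition is convex in $X$ and is not affected by adding a vector tangent to the orbit. It is open in $(x,X)$, because limits of shortest geodesics are shortest. For the same reason, if a vector field points away from $Z$ on a compact set, then $d_Z$ increases at a definite rate along its integral curves in that set. Hence no integral curve stays in that set for infinite time, forwards or backwards.

The following notion describes the situation at each step of the soul construction.

\begin{definition}
A pair $(A,Z)$ of compact invariant sets $\emptyset \ne Z \subsetneq A \subseteq M$ is \emph{admissible} if $A$ and $A \setminus Z$ are $\G$-convex, $A \setminus Z$ is a submanifold, and $d_Z$ is concave along all segments in $A \setminus Z$.
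\end{definition}

Concavity will always come from the next lemma. Its hypothesis says that, seen from a foot point, $Z$ is at least as close as a hyperplane would be.

\begin{lemma}\label{hinge}
Let $\Omega \subseteq M \setminus Z$. Suppose that every $x \in \Omega$ can be written as $x = \exp_q(le)$, with $q \in Z$, $l = d_Z(x)$ and $|e| = 1$, so that the following holds. For each $y \in \Omega$ near $x$, the initial vector $v$ of some segment from $q$ to $\G y$ satisfies
\begin{equation}\label{halfspace}
d_Z(y) \le \langle v, e \rangle .
\end{equation}
Then $d_Z$ is concave along all horizontal geodesics in $\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed horizontal geodesic in $\Omega$ with $\gamma(0) = x$. Write $q = \exp_x(l\xi)$ with $|\xi| = 1$. For small $|s|$ choose $v$ as above for $y = \gamma(s)$. Since $d(\G x, \G y) = |s|$, applying \eqref{top} at $x$ and at $q$ gives
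\begin{align*}
|v|^2 &\le d(q,y)^2 \le l^2 - 2ls \langle \xi, \dot\gamma(0) \rangle + s^2,\\
s^2 &\le d(x, \exp_q v)^2 \le l^2 - 2l \langle v, e \rangle + |v|^2 .
\end{align*}
Adding these inequalities and using \eqref{halfspace}, we obtain
\[
d_Z(\gamma(s)) \le \langle v, e \rangle \le l - s \langle \xi, \dot\gamma(0) \rangle ,
\]
with equality at $s = 0$. So the continuous function $d_Z \circ \gamma$ is locally supported from above by an affine function at every point. It is therefore concave.
\end{proof}

\subsection{Boundary strata}\label{strata}

A \emph{type component} is a connected component of the set of points of $M/\G$ with a given orbit type. There are finitely many of them. A \emph{face} is the closure of a type component of codimension one, and a \emph{boundary stratum} is a nonempty union of faces.\footnote{This description is used in \cite[Section 3]{Sp}. It agrees with the definition by primitive extremal subsets of codimension one in \cite[Section 2.3]{Sp}, because the smallest extremal subset containing a point is the closure of its type component. Indeed, if the distance from an outside point has a local minimum on this closure at $\pi(q)$, then a shortest direction at $q$ is normal to the fixed vectors of $\G_q$ in $V_q$. Its $\G_q$-average is thus zero, and $\pi(q)$ is critical. Conversely, extremal subsets are preserved by the gradient flows of distance functions \cite[Section 4.1]{Pet}, and these flows move a point to any nearby point of its type component. Extremal subsets play no role below.}

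Let $B$ be a boundary stratum and $Z = \pi^{-1}(B)$. We use two standard consequences of the slice theorem.
\begin{itemize}
\item[(B1)] The closure of a type component is a union of type components. So a connected subset of $M/\G$ of constant orbit type lies in $B$ as soon as it meets $B$. No principal orbit lies in $Z$.
\item[(B2)] The points $y \in Z$ over type components of codimension one are dense in $Z$. Near such a point $Z$ is a submanifold, and $\G_y$ is transitive on its unit normal sphere at $y$.
\end{itemize}
For (B2), note that codimension one means that the orthogonal complement of the fixed vectors in $V_y$ has a one-dimensional quotient by $\G_y$.

\begin{lemma}\label{start}
The pair $(M, \pi^{-1}(B))$ is admissible.
\end{lemma}

\begin{proof}
The isotropy group of an interior point of a segment fixes the whole segment, since otherwise there would be a broken shortest curve between the end orbits. So the isotropy group is constant on the interior (this is Kleiner's lemma \cite{Kl}). By (B1), a segment whose interior meets $Z$ lies in $Z$. Thus the nonempty open set $M \setminus Z$ is $\G$-convex. It remains to check the hypothesis of Lemma \ref{hinge}.

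Let $x = \exp_q(le) \notin Z$, with $q \in Z$, $l = d_Z(x)$ and $|e| = 1$. By (B1) there is a closed $\G_q$-invariant cone $T \subseteq V_q$ such that a short vector $v$ lies in $T$ exactly when $\exp_q v \in Z$. It contains the subspace of $\G_q$-fixed vectors. By first variation $\langle e, v \rangle \le 0$ for all $v \in T$, so $e$ is normal to that subspace. For $v \in T$ the nonpositive function $g \mapsto \langle e, gv \rangle$ on $\G_q$ therefore has mean zero, and so it vanishes. Hence $e$ lies in the orthogonal complement $U^\perp \subseteq V_q$ of $U = \operatorname{span} T$.

By (B2) and the slice theorem there is $z \in T$ near which $T$ is a submanifold of $V_q$, and whose stabilizer in $\G_q$ is transitive on the unit sphere of the normal space $R$ of $T$ at $z$. The nonzero subspace $U^\perp \subseteq R$ is invariant under this stabilizer, so $U^\perp = R$. Therefore $\G_q$ is transitive on the unit sphere of $U^\perp$, and $T$ contains a nonempty open subset of $U$. The principal orbits form a connected dense subset of $U^{<\epsilon}/\G_q$, so (B1) yields $T = U$.

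Now let $v$ be the initial vector of a segment from $q$ to an orbit $\G y$. After applying an element of $\G_q$ we have $v = w + he$ with $w \in U$ and $h \ge 0$. As $y \to x$, every accumulation point of $v$ generates a shortest geodesic from $Z$ to $\G x$, and so is normal to $U$. Thus $w \to 0$. For $y$ near $x$ it follows that $\exp_q w \in Z$, and \eqref{top} gives
\[
d_Z(y) = d_Z(\exp_q v) \le |v - w| = \langle v, e \rangle. \qedhere
\]
\end{proof}

\subsection{The set at maximal distance}\label{maximal}

In this section $(A,Z)$ is an admissible pair, $\Omega = A \setminus Z$, and $C \subset \Omega$ is the set where $d_Z|_A$ attains its maximum. It is compact and $\G$-convex, and the symbols $K_p$, $W_p$, $Y_p$ refer to it. By concavity,
\begin{equation}\label{away}
\text{the initial vector of a segment from $x \in \Omega \setminus C$ to $C$ points away from $Z$,}
\end{equation}
at whichever point of $C$ the segment ends. The next proposition is the main step. It shows that $C$ cannot behave like the set in Example \ref{tripod}.

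\begin{prop}\label{ball}
Let $p \in C$, and let $c$ be a $\G_p$-fixed vector in the interior of the convex hull $\conv K_p$ relative to $W_p$. Then there is a closed ball $D \subseteq W_p$ of positive radius around $c$ such that $\exp_p(tD) \subseteq C$ for all small $t > 0$.
\end{prop}

\begin{proof}
We may assume that $W = W_p$ is nonzero. Choose a finite set $F \subset K_p$ and $\delta > 0$ such that $\conv F$ contains the closed ball of radius $2\delta$ around $c$ in $W$. Let $W'$ be the orthogonal complement of $W$ in $V_p \cap T_p\Omega$. By Lemma \ref{convex}(c), applied to $\Omega$, we may shrink $\epsilon$ so that $\Omega$ meets the tube around $\G p$ in $\G S$, where $S = \exp_p((W \oplus W')^{<\epsilon})$.

Let $D \subset W$ and $D' \subseteq W'$ be the closed balls of radius $\delta$ around $c$ and $0$. For small $t > 0$ we have $\exp_p(tF) \subset C$, and we consider the box
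\[
Q = \{ \exp_p(t(w+n)) \mid w \in D,\ n \in D' \} \subset S .
\]
Its boundary consists of two sides, $\partial_1 Q = \{ w \in \partial D \}$ and $\partial_2 Q = \{ n \in \partial D' \}$. They lie in level sets of the functions
\[
\psi_t(g \exp_p(w+n)) = |w - tc|^2, \qquad \phi(g \exp_p(w+n)) = |n|^2 ,
\]
where $w + n \in V_p$ is short, $w \in W$ and $n \perp W$. These functions are well defined, smooth and invariant on the tube, because $\G_p$ preserves $W$ and fixes $c$.

\smallskip
\emph{Step 1. If $t$ is small enough, then at each $x \in Q \setminus C$ there is $X \in T_xS$ pointing away from $Z$ such that}
\begin{equation}\label{signs}
d\psi_t(X) > 0 \ \text{ if } x \in \partial_1 Q, \qquad d\phi(X) < 0 \ \text{ if } x \in \partial_2 Q .
\end{equation}

Write $x = \exp_p(t(w+n))$ and pick $b \in F$ with $\langle b - c, w - c \rangle \ge 2\delta |w - c|$. Let $\gamma$ be a segment from $x$ to the orbit of $\exp_p(tb)$, and let $X = \dot\gamma(0)$. Then $X$ is tangent to $\Omega$, and it points away from $Z$ by \eqref{away}. By \eqref{top},
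\[
|X|^2 \le t^2 \big( |b - w|^2 + |n|^2 \big).
\]
In particular $\gamma$ stays within distance $O(t)$ of $p$. Here and below the constants do not depend on $x$.

We have $\phi \ge 0$ and $\psi_0 \le d(p,\cdot)^2$, with equality at $p$. So $\Hess \phi \ge 0$ and $\Hess \psi_0 \le 2$ at $p$. By smoothness, $\Hess \phi \ge -O(t)$ and $\Hess \psi_t \le 2 + O(t)$ along $\gamma$. By invariance, $\phi(\gamma(1)) = 0$ and $\psi_t(\gamma(1)) = t^2 |b - c|^2$. Taylor's formula along $\gamma$ now gives
\begin{align*}
d\phi(X) &\le -t^2 |n|^2 + O(t^3),\\
d\psi_t(X) &\ge t^2 \big( |b-c|^2 - |w-c|^2 - |b-w|^2 - |n|^2 \big) - O(t^3)\\
&= t^2 \big( 2 \langle b-c, w-c \rangle - 2|w-c|^2 - |n|^2 \big) - O(t^3).
\end{align*}
On $\partial_2 Q$ we have $|n| = \delta$. On $\partial_1 Q$ the last bracket is at least $4\delta^2 - 2\delta^2 - \delta^2 = \delta^2$. So \eqref{signs} holds for small $t$. Finally, $T_x\Omega = T_xS + T_x(\G x)$, so we can make $X$ tangent to $S$ by adding a vector tangent to the orbit. This affects none of the conditions.

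\smallskip
\emph{Step 2. For such $t$ we have $\exp_p(tD) \subseteq C$.}

The conditions in Step 1 are open and convex, and both sides of $Q$ are closed. A partition of unity therefore gives a smooth vector field $X$, on a neighborhood of $Q \setminus C$ in $S$, that satisfies them at every point of $Q \setminus C$.

Follow the integral curve of $-X$ from a point $x \in Q \setminus C$. By \eqref{signs} it cannot leave $Q$ before it meets $\partial_2 Q$. Until then $d_Z$ decreases, so the curve stays in the compact subset $\{ y \in Q \mid d_Z(y) \le d_Z(x) \}$ of $Q \setminus C$. As noted in Section \ref{distance}, it cannot do so forever. Hence it has a first point $r(x)$ on $\partial_2 Q$. There it crosses the level set of $\phi$ transversally and outwards, by \eqref{signs}. So $r : Q \setminus C \to \partial_2 Q$ is continuous.

Suppose that $\exp_p(tw) \notin C$ for some $w \in D$. By Lemma \ref{convex}(b), all points of $Q \cap C$ have $n = 0$. So the whole disc $\exp_p(t(w + D'))$ misses $C$. Restricting $r$ to this disc and taking the $D'$-coordinate, we obtain a retraction of $D'$ onto $\partial D'$. This is impossible, also when $W' = 0$ and $\partial D'$ is empty.
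\end{proof}

Let $C^\circ$ be the set of points of $C$ near which $C$ is a submanifold, and let $E = C \setminus C^\circ$. The set $E$ is compact and invariant.

\begin{cor}\label{structure}
The sets $C^\circ$ and $E$ have the following properties.
\begin{itemize}
\item[(a)] $C^\circ$ is a nonempty submanifold of constant dimension less than $\dim \Omega$. For every $p \in C$, the part of $C^\circ$ in the tube around $\G p$ is open in $Y_p$.
\item[(b)] For every $q \in E$ there is a unit vector $u_q \in W_q$ with $\langle u_q, v \rangle \ge 0$ for all $v \in K_q$. The inequality is strict if $\exp_q(tv) \in C^\circ$ for small $t > 0$.
\item[(c)] A horizontal geodesic $\gamma : [0,1] \to C$ with $\gamma(1) \in C^\circ$ maps $(0,1]$ into $C^\circ$. In particular $C^\circ$ is $\G$-convex.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $p \in C$. The interior of $\conv K_p$ in $W_p$ is nonempty, convex and $\G_p$-invariant. By averaging, it contains a fixed vector. By Proposition \ref{ball}, $C$ contains a nonempty open subset of $Y_p$, and by Lemma \ref{convex}(b) this subset lies in $C^\circ$.

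For any $q \in C$, Lemma \ref{convex}(a) places $C$ in a smooth image of the manifold $\G \times_{\G_q} W_q$, whose dimension is $\dim Y_q$. Comparing Hausdorff dimensions gives $\dim Y_p \le \dim Y_q$. So all $Y_p$ have the same dimension. By Lemma \ref{convex}(c) this is the dimension of $C^\circ$ at each of its points, and the openness follows from Lemma \ref{convex}(b).

A shortest geodesic from a point of $C$ to $Z$ lies in $A$, so it starts out in $\Omega$, and it leaves $C$ at once. Hence $\dim C^\circ < \dim \Omega$.

(b) If $0$ were interior to $\conv K_q$ in $W_q$, then Proposition \ref{ball} with $c = 0$ would give $q \in C^\circ$. So $\conv K_q$ has a supporting hyperplane in $W_q$ at $0$. Let $u_q$ be its inner unit normal. If $\exp_q(tv) \in C^\circ$ for small $t > 0$, then $v$ is interior to $K_q$ in $W_q$, by (a) and Lemma \ref{convex}(b). Hence $\langle u_q, v \rangle > 0$.

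(c) Otherwise there is a last time $s \in (0,1)$ with $q = \gamma(s) \in E$. Then (b) gives both $\langle u_q, \dot\gamma(s) \rangle > 0$ and $\langle u_q, -\dot\gamma(s) \rangle \ge 0$, a contradiction.
\end{proof}

\begin{prop}\label{step}
If $E \ne \emptyset$, then $(C,E)$ is admissible.
\end{prop}

\begin{proof}
By Corollary \ref{structure}, only the concavity of $d_E$ remains to be shown. Fix $q \in E$, put $u = u_q$, and consider
\[
P = \{ z \in W_q \mid \exp_q(tz) \in C^\circ \text{ for } 0 < t \le 1 \}.
\]

We claim that $P$ is open in $W_q$. Let $z \in P$, and choose $s \in (0,1)$ such that $sz$ is short. Let $z' \in W_q$ be close to $z$, and put $\gamma(t) = \exp_q(tz')$. Then $\gamma([s,1])$ misses $E$, and $\gamma(s) \in C^\circ$ by Corollary \ref{structure}(a). By $\G$-convexity and Corollary \ref{structure}(c) we have $\gamma((0,s]) \subset C^\circ$. Consider the set of times in $[s,1]$ at which $\gamma$ lies in $C^\circ$ and is tangent to it. It contains $s$, it is closed because $C$ is closed and $\gamma$ misses $E$, and it is open by Lemma \ref{convex}(c). Hence $z' \in P$, which proves the claim.

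If $z$ is a boundary point of $P$ in $W_q$, then $\exp_q([0,1]z) \subseteq C$ and $z \notin P$. By Corollary \ref{structure}(c) this forces $\exp_q z \in E$.

Now let $v$ be the initial vector of a segment from $q$ to a point of $C^\circ$. Then $v \in P$ by Corollary \ref{structure}(c), while $v - \langle v, u \rangle u \notin P$ by Corollary \ref{structure}(b). So a boundary point $z$ of $P$ lies on the straight line between these two vectors, and \eqref{top} gives
\begin{equation}\label{support}
d_E(\exp_q v) \le |v - z| \le \langle v, u \rangle .
\end{equation}

Finally, given $x \in C^\circ$, choose $q \in E$ nearest to $x$ and write $x = \exp_q(le)$ with $l = d_E(x)$ and $|e| = 1$. For $v = le$, inequality \eqref{support} reads $l \le l \langle e, u \rangle$, so $u = e$. Thus \eqref{support} is the hypothesis of Lemma \ref{hinge} for $E$ and $C^\circ$.
\end{proof}

\section{Proof of Theorem \ref{main} and a consequence}\label{proof}

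\begin{proof}[Proof of Theorem \ref{main}]
Put $Z = \pi^{-1}(B)$. The pair $(C_0, E_0) = (M, Z)$ is admissible by Lemma \ref{start}. Given an admissible pair $(C_i, E_i)$, let $C_{i+1}$ be the set where $d_{E_i}|_{C_i}$ is maximal, and let $E_{i+1} = C_{i+1} \setminus C_{i+1}^\circ$. By Proposition \ref{step} we can continue as long as $E_{i+1} \ne \emptyset$. By Corollary \ref{structure}(a) the dimension of $C_i \setminus E_i$ drops at each step. So $E_k = \emptyset$ for some $k \ge 1$, and $N = C_k$ is a closed invariant submanifold of $M$, disjoint from $Z$.

\smallskip
\emph{Step 1. At each $x \in M \setminus (Z \cup N)$ some vector $X$ points away from $N$. If $x \notin C_1$, it can be chosen so that $-X$ points away from $Z$.}

Let $i < k$ be the largest index with $x \in C_i$. The shortest geodesics from $x$ to $N$ are segments in $C_i$ that end in $C_{i+1} \subset C_i \setminus E_i$.

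If $x \in E_i$, then $i \ge 1$, and $X = -u_x$ points away from $N$ by Corollary \ref{structure}(b) and (c). If $x \notin E_i$, then \eqref{away} for the pair $(C_i, E_i)$ gives
\begin{equation}\label{obtuse}
\langle \xi, \eta \rangle < 0 \qquad \text{for all } \xi \in \Gamma_x(E_i),\ \eta \in \Gamma_x(N).
\end{equation}
This inequality persists on the convex hulls of the two sets. So the compact convex hull of $\Gamma_x(E_i) \cup (-\Gamma_x(N))$ does not contain $0$. Its point $X$ nearest to $0$ has positive inner product with all of its points. Thus $X$ points away from $N$, and $-X$ points away from $E_i$. The case $i = 0$ is the second assertion.

\smallskip
\emph{Step 2. Construction of the diffeomorphism.}

Let $a = \max d_Z$, so that $d_Z = a$ on $C_1 \supseteq N$. Step 1, a partition of unity and averaging over $\G$ give a smooth invariant vector field $X$ on $M \setminus Z$ such that
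\begin{itemize}
\item[(i)] $X = \frac12 \nabla d_N^2$ near $N$;
\item[(ii)] $X$ points away from $N$ on $M \setminus (Z \cup N)$;
\item[(iii)] $-X$ points away from $Z$ wherever $d_Z \le a/2$.
\end{itemize}
Multiplying by a positive invariant function that equals $1$ near $N$, we may also assume $|X| \le d_Z$. Then no integral curve reaches $Z$ in finite time, so $X$ has a complete equivariant flow $\Phi_s$ on $M \setminus Z$.

By (iii), the backward trajectory of a point $x$ stays in the compact set where $d_Z \ge \min\{d_Z(x), a/2\}$. By (ii) it therefore enters every neighborhood of $N$. By (i), the normal exponential map of $N$ carries the radial field $v \mapsto v$ of $\nu N$ to $X$ near the zero section. Hence
\[
\Psi : \nu N \to M \setminus Z, \qquad \Psi(v) = \Phi_{\log \lambda}\big(\exp(v/\lambda)\big) \quad \text{for large } \lambda,
\]
does not depend on $\lambda$ and is equivariant. On each bounded open disc bundle a single $\lambda$ can be used, so $\Psi$ is an injective local diffeomorphism. It is onto because every backward trajectory comes arbitrarily close to $N$.
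\end{proof}

The same vector field gives the decomposition on which the applications to fixed point homogeneous manifolds and torus manifolds in \cite[Section 4]{Sp} are based.

\begin{cor}[Spindeler]\label{ddb}
If $Z = \pi^{-1}(B)$ is a submanifold, then $M$ is equivariantly diffeomorphic to a union $D(Z) \cup_\partial D(N)$ of the normal disc bundles of $Z$ and $N$.
\end{cor}

\begin{proof}
For small $r > 0$ the set $\{ d_Z \le r \}$ is a normal disc bundle of $Z$. Every ray in $\nu N$ leaves the compact set $\Psi^{-1}(\{ d_Z \ge r \})$. By (iii) it meets the boundary of this set exactly once, and transversally. Rescaling along the rays identifies this invariant set with $D(N)$.
\end{proof}

\end{document}
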